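\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\FO}{\mathrm{FO}^{\#}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

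\begin{document}

\title[Counting quantifiers over $\Z/N\Z$]
{Decidability of the Rings $\Z/N\Z$ with Modular Counting Quantifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the theory of the class of all rings $\Z/N\Z$ remains decidable
when first-order logic is extended by quantifiers which count the classes of a
definable equivalence relation modulo an integer. The proof eliminates these
quantifiers over $\Q_p$, effectively and uniformly in $p$, and extends the
Feferman--Vaught theorem to them.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

In 1968, Ax \cite{ax} found a decision procedure for the first-order sentences
which hold in all finite fields, and another for those which hold in all the
fields $\Q_p$. The second covers the rings $\Z/p^{\kappa}\Z$, and he asked
whether there is one for the class of all rings $\Z/N\Z$. Derakhshan and
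Macintyre \cite{dm} showed that there is, by way of the ring of adeles.

Many natural statements about $\Z/N\Z$ are, however, congruences for the number
of solutions of a system of equations or for the number of orbits of a group,
and these lie outside first-order logic. Over finite fields, such congruences
were studied by Johnson \cite{johnson}. He proved that in an ultraproduct of
finite fields the size modulo $m$ of a definable set varies definably in
families. He also deduced that the theory of finite fields with parity
quantifiers is decidable, assuming an effectivity statement in algebraic
geometry whose proof was deferred. Over $p$-adic fields, Hrushovski, Martin and
Rideau \cite{hmr} proved the rationality of the generating series which count
the classes of definable equivalence relations. Our aim is to solve the
decision problem for the rings $\Z/N\Z$ in a logic which contains all these
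congruences and allows them to be nested.

Let us describe this logic. A \emph{partial equivalence relation} is a
symmetric and transitive relation, that is, an equivalence relation on a
subset. The logic $\FO$ is obtained from first-order logic by adding the
following rule. If $\varphi(x,x',y)$ is a formula, where $x,x'$ are tuples of
variables of the same length, and if $m\geq 2$ and $r\in\Z/m\Z$, then
$$ \#^{r,m}_{x,x'}\,\varphi(x,x',y) $$
is a formula with free variables $y$. It holds for a tuple $b$ in a finite
structure if $\varphi(x,x',b)$ defines a partial equivalence relation whose
number of classes is congruent to $r$ modulo $m$. The problem is then the
following.

\begin{prob}\label{problem}
Is there an algorithm which decides whether a given $\FO$-sentence in the
language of rings holds in $\Z/N\Z$ for every $N\geq 1$?
\end{prob}

\begin{rem}
\begin{enumerate}
\item
Taking $\varphi$ of the form $x=x'\wedge\psi(x,y)$, we obtain the usual modular
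counting quantifiers, and in particular the parity quantifier. Thus one can say
that $N$ has an even number of distinct prime factors, by counting primitive
idempotents. For fixed $d$, one can also say that an odd number of conjugacy
classes of $\GL_d(\Z/N\Z)$ consist of elements whose centralizer has class
number divisible by $3$.
\item
Problem \ref{problem} combines the class of rings in the question of Ax with an
extension of the logic considered by Johnson. We do not know of a place where
it is stated in this form, nor of an earlier answer for the parity quantifier
alone.
\end{enumerate}
\end{rem}

Our main result is the following (see Theorem \ref{mainthm} and Corollary
\ref{density}).

\begin{thm}\label{mainthm0}
The answer to Problem \ref{problem} is affirmative. Moreover, for every
$\FO$-sentence $\varphi$, the set of all $N$ such that $\Z/N\Z$ satisfies
$\varphi$ has a natural density.
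\end{thm}

Since equivalence classes are counted, decidability passes to classes of
structures which are interpreted in the rings $\Z/N\Z$. Examples are the finite
rings whose additive group has at most $d$ generators, and the finite quotients
of the ring of integers of a number field (Corollary \ref{interp}). It is
essential that we count only modulo integers: a quantifier which compares exact
cardinalities makes the theory undecidable (Proposition \ref{haertig}). We
prove nothing about the rings $\F_p[t]/(t^{\kappa})$ with $p$ fixed and
$\kappa$ arbitrary, because the model theory which we use is available only for
valued fields of characteristic zero.

The proof has a local part and a global part. The local part shows that the
number of classes of a definable equivalence relation over $\Q_p$, taken modulo
$m$, is a first-order definable function of the parameters. The defining
formula is computable and independent of $p$, and the primes dividing $m$ are
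included. For this to be true, the Frobenius automorphisms of the finite
extensions of the residue field must be added to the language. In Section 1 we
do so and check that the resulting first-order theory is decidable. This allows
us to find every bound that we need by a search. In Section 2 we count definable
subsets of the residue field. In Section 3 we pass from the residue field to
balls, from balls to lattices, and from lattices to arbitrary equivalence
classes.

The global part occupies Section 4. A definable equivalence relation on a
product of rings need not be a product of equivalence relations, and its number
of classes is not multiplicative. We show that this number is nevertheless
given by a product of matrices, one for each factor, whose entries count
classes in that factor. In Section 5 we combine the two parts.

Several ideas come from earlier work. Johnson \cite{johnson} introduced, for
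this purpose, a Frobenius generator and the computation of point counts from
the torsion of Jacobians. Section 2 is an effective treatment of his argument
for prime fields. The decomposition of a definable set into balls goes back to
Denef \cite{denef} and Pas \cite{pas}, and the replacement of equivalence
classes by lattices is the method of \cite{hmr}. For first-order logic, the
result of Section 4 is a form of the theorem of Feferman and Vaught \cite{fv}.
The treatment of the usual modular quantifiers by finite monoids is familiar
from automata theory \cite{stt}.

\section*{Convention}
\noindent
(1) The letter $p$ denotes a prime, $m$ an integer $\geq 2$ and $r$ an element
of $\Z/m\Z$. We write $|X|$ for the cardinality of a set $X$ and $\cP(X)$ for
its power set. \\
(2) A valued field $K$ has valuation $v$, valuation ring $\cO$, maximal ideal
$\mathfrak{m}$, residue field $k$ and value group $\Gamma$. We put
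$\cO_{\gamma}:=\{x\in K \mid v(x)\geq\gamma\}$. We denote by $\cL$ the usual
language of valued fields with the three sorts $K,k,\Gamma$. A $\Z$-group is an
ordered abelian group elementarily equivalent to $\Z$. \\
(3) `Definable' means definable with parameters. A \emph{sort} is a quotient of
a set by an equivalence relation, both defined by $\cL$-formulas without
parameters. Formulas with variables in such sorts are understood as
abbreviations. Besides $K,k,\Gamma$, we use the sort $K/\cO$, the sort $S_n$ of
lattices in $K^n$ (free $\cO$-submodules of rank $n$), and the sort $T_n$ of
pairs $(\Lambda,w)$ with $\Lambda\in S_n$ and
$w\in\Lambda/\mathfrak{m}\Lambda$. \\
(4) In an ultraproduct, the ultrafilter is allowed to be principal.

\section{Valued fields with Frobenius predicates}

This section introduces the first-order language in which the counting
quantifiers will be eliminated, and proves that the common theory of the fields
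$\Q_p$ in this language is decidable. We begin with the known results that we
shall use.

Let $T$ be the set of $\cL$-sentences which hold in every $\Q_p$. A model of
$T$ of residue characteristic $p$ is elementarily equivalent to $\Q_p$. A model
of residue characteristic zero is henselian, its residue field is
pseudo-finite, and its value group is a $\Z$-group.

\begin{thm}[Ax \cite{ax}, Kiefe \cite{kiefe}]\label{axthm}
\begin{enumerate}
\item
The theory $T$ is decidable.
\item
If $k_1\subseteq k_2$ are pseudo-finite fields and $k_1$ is relatively
algebraically closed in $k_2$, then $k_1$ is an elementary subfield of $k_2$.
\item
Every definable subset of a pseudo-finite field $k$ is a Boolean combination of
sets $\{\xi\in k\mid \exists t\; F(\xi,t)=0\}$ with $F\in k[\xi,t]$.
\end{enumerate}
\end{thm}

\begin{thm}\label{valthm}
\begin{enumerate}
\item
{\rm (Ax--Kochen, Ershov; see \cite{pas}.)}
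Every $\cL$-formula whose free variables belong to the sort $k$ is equivalent
to a ring formula about $k$, uniformly in all henselian fields of residue
characteristic zero whose value group is a $\Z$-group.
\item
{\rm (\cite{pas}, \cite{cluckers}.)}
In a model of $T$, every definable subset of $k$ is definable in the ring $k$,
and every definable subset of $\Gamma$ is definable in the ordered group
$\Gamma$.
\item
{\rm (Flenner \cite[\S 5]{flenner}.)}
Let $K$ be a model of $T$ and let $X\subseteq K$ be definable. Then there are
integers $d,l\geq 1$ and elements $c_1,\dots,c_d\in K$ such that, with
$\rho(x):=\max_i v(x-c_i)$, we have
\begin{equation}\label{prep}
v(x-x')>\rho(x)+v(l)\ \Longrightarrow\ (x\in X\Leftrightarrow x'\in X)
\end{equation}
for all $x\in K\setminus\{c_1,\dots,c_d\}$ and all $x'\in K$.
\item
{\rm (Hrushovski--Martin--Rideau \cite{hmr}.)}
Let $K$ be an ultraproduct of fields $\Q_p$. For every definable equivalence
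relation on a definable set $X$, there is a definable map from $X$ to a finite
product of sorts $K,S_n,T_n$ whose non-empty fibers are the equivalence
classes.
\end{enumerate}
\end{thm}

Flenner states that membership in $X$ depends only on the classes of the
$x-c_i$ modulo the multiplicative group $1+l\mathfrak{m}$, and this implies
\eqref{prep}. Assertion (4) is elimination of imaginaries. For non-principal
ultraproducts it requires some constants, which we regard as parameters.

\begin{defn}
Let $k$ be a perfect field with $\Gal(\ol{k}/k)\cong\widehat{\Z}$, and let
$\sigma$ be a topological generator of this group. For $M\geq 1$, let
$\Fr_M(\sigma)\subseteq k^{2M}$ be the set of pairs $(f,g)$ of polynomials in
$k[t]$ such that $f$ is monic and irreducible of degree $M$, $\deg g<M$, and
$\sigma(\alpha)=g(\alpha)$ for the roots $\alpha$ of $f$.

The language $\cL^+$ is obtained from $\cL$ by adding predicates $\Fr_M$
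$(M\geq 1)$ on the residue field. We regard $\Q_p$ as an $\cL^+$-structure by
taking $\sigma(\alpha)=\alpha^p$.
\end{defn}

Suppose that $M$ divides $M'$ and that $(f',g')\in\Fr_{M'}(\sigma)$. Then
$\Fr_M(\sigma)$ has the following description.
\begin{itemize}
\item[$(*)$]
A pair $(f,g)$, with $f$ monic irreducible of degree $M$ and $\deg g<M$,
belongs to $\Fr_M$ if and only if $f$ has a root $\alpha$ in $k[t]/(f')$ which
the automorphism $t\mapsto g'(t)$ sends to $g(\alpha)$.
\end{itemize}
This is a ring formula in the coefficients of $f,g,f',g'$. By substituting it,
we can attach to every $\cL^+$-formula $\varphi(y)$ an integer $M$ and an
$\cL$-formula $\varphi_0(y,z)$ such that
\begin{equation}\label{param}
\varphi(y)\Longleftrightarrow\varphi_0(y,z)\qquad
\text{for every } z\in\Fr_M(\sigma).
\end{equation}
In particular, $\cL$ and $\cL^+$ have the same definable sets, since parameters
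are allowed. So Theorem \ref{valthm}(2)--(4) applies to $\cL^+$-definable sets.

\begin{prop}\label{decplus}
\begin{enumerate}
\item
The set $T^+$ of $\cL^+$-sentences which hold in every $\Q_p$ is decidable.
\item
Given an $\cL^+$-sentence $\theta$, one can decide whether the set of primes
$p$ with $\Q_p\models\theta$ is finite, and list it if it is.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Sigma$ consist of $T$ and the following sentences.
\begin{itemize}
\item
Each $\Fr_M$ is non-empty. For each of its members $(f,g)$, the polynomial $f$
is irreducible and $t\mapsto g(t)$ is an automorphism of $k[t]/(f)$ of order
$M$.
\item
The description $(*)$ holds whenever $M\mid M'$ and $(f',g')\in\Fr_{M'}$.
\item
For each $p$ and $M$: if the residue characteristic is $p$, then $\Fr_M$ is the
same finite set as in $\Q_p$.
\end{itemize}
Then $\Sigma$ is a recursive subset of $T^+$. In each of its models, the
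predicates come from a unique topological generator $\sigma$.

\medskip\noindent
{\bf Claim.} Let $(K_1,\sigma_1)$ and $(K_2,\sigma_2)$ be models of $\Sigma$ of
residue characteristic zero. If the restrictions of $\sigma_1,\sigma_2$ to
$\ol{\Q}$ are conjugate, then the two models are elementarily equivalent.

\medskip
Choose the embeddings $\ol{\Q}\to\ol{k}_i$ so that the two restrictions agree.
Then $\sigma_1\otimes\sigma_2$ is an automorphism of the integral domain
$\ol{k}_1\otimes_{\ol{\Q}}\ol{k}_2$. Embed its fraction field in an
existentially closed difference field $(\Omega,\sigma)$. The fixed field $k$ of
$\sigma$ is pseudo-finite \cite[\S 1]{ch}, and $\sigma$ generates its absolute
Galois group. Since $k\cap\ol{k}_i=k_i$, Theorem \ref{axthm}(2) shows that both
$k_i$ are elementary subfields of $k$. Moreover
$\Fr_M(\sigma_i)\subseteq\Fr_M(\sigma)$.

Let $\theta$ be an $\cL^+$-sentence. Take $M$ and $\theta_0(z)$ as in
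\eqref{param}, and replace $\theta_0$ by a ring formula using Theorem
\ref{valthm}(1). For $z_i\in\Fr_M(\sigma_i)$ we get
\begin{align*}
(K_i,\sigma_i)\models\theta
&\iff k_i\models\theta_0(z_i)\\
&\iff k\models\theta_0(z_i)
\iff (k((t)),\sigma)\models\theta.
\end{align*}
The last condition does not depend on $i$. This proves the claim.

By the Chebotarev density theorem, every conjugacy class in $\Gal(\ol{\Q}/\Q)$
arises from some non-principal ultraproduct of the $\Q_p$. Hence every model of
$\Sigma$ is elementarily equivalent to an ultraproduct of the $\Q_p$. So
$\Sigma$ axiomatizes $T^+$, and $T^+$ is recursively enumerable. Its complement
is recursively enumerable too: for a given $p$, the predicates are explicit
finite sets, so Theorem \ref{axthm}(1) decides whether $\Q_p\models\theta$.
This proves (1).

For a finite Galois extension $E/\Q$ and a conjugacy class $c$ in $\Gal(E/\Q)$,
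we can write down an $\cL^+$-sentence $\theta_{E,c}$ which says, in residue
characteristic zero, that $\sigma|_E\in c$. Indeed, let $E=\Q(\alpha)$, let $h$
be the minimal polynomial of $\alpha$, and let $u\in\Q[t]$ be such that some
element of $c$ sends $\alpha$ to $u(\alpha)$. The sentence says, after clearing
denominators, that $h$ has a root $\beta$ with $\sigma(\beta)=u(\beta)$ in the
extension of $k$ of degree $[E:\Q]$. By the Chebotarev density theorem, it
holds in infinitely many $\Q_p$.

Let $\chi_B$ say that the residue characteristic is not a prime $\leq B$. Using
(1), we search for a sentence in $T^+$ of one of the forms
$$ \chi_B\to\neg\theta,\qquad (\chi_B\wedge\theta_{E,c})\to\theta. $$
If $\theta$ holds for only finitely many $p$, there is one of the first form.
Otherwise $\theta$ holds in a model of $T^+$ of residue characteristic zero,
and there is one of the second form by the claim and compactness. If we find
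one of the second form, the set in (2) is infinite. If we find one of the
first, we list the set by testing the primes $p\leq B$.
\end{proof}

The following consequence is the source of all effective bounds in Sections 2
and 3.

\begin{cor}\label{search}
Let $\theta_1(y),\theta_2(y),\dots$ be a computable sequence of
$\cL^+$-formulas. Assume that every tuple in every ultraproduct of the $\Q_p$
satisfies some $\theta_B$. Then one can compute $B_0$ such that every tuple in
every $\Q_p$ satisfies $\theta_B$ for some $B\leq B_0$.
\end{cor}

\begin{proof}
By the theorem of {\L}o\'s, the sentence
$\forall y\,(\theta_1(y)\vee\dots\vee\theta_{B_0}(y))$ belongs to $T^+$ for
some $B_0$. We find such a $B_0$ by Proposition \ref{decplus}(1).
\end{proof}

Here and below, a prime may be repeated among the factors of an ultraproduct.
In each application, $\theta_B(y)$ will say that a set defined with parameters
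$y$ admits a description of a certain kind and of size at most $B$. We call
such a description a \emph{certificate}.

\section{Counting in the residue field}

We now count definable subsets of the residue field modulo $m$. We say that a
condition on a tuple in $\Q_p$ is \emph{expressible} if it is defined in all
$\Q_p$ by a single $\cL^+$-formula which can be computed from the data of the
problem.

\begin{defn}\label{counted}
A sort $S$ is \emph{counted} if there is an algorithm with the following
property. Its input consists of $m$, $r$ and an $\cL^+$-formula
$\varphi(x,y)$, where $x$ has sort $S$ and $y$ is a tuple of variables of
arbitrary sorts. Its output is an $\cL^+$-formula $\psi(y)$ such that, for all
$p$ and $b$ for which $X_b:=\{x\in S(\Q_p)\mid\varphi(x,b)\}$ is finite,
$$ \Q_p\models\psi(b)\iff |X_b|\equiv r \pmod m. $$
\end{defn}

We first treat curves. For $B\geq 2$, a \emph{curve of size $B$} over $k$ is a
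list of $2B$ forms of degree $\leq B$ in $B+1$ variables such that their common
zero set in $\PP^B(\ol{k})$ is infinite and irreducible, and their Jacobian
matrix has rank $B-1$ at each of its points. Such a list defines a smooth,
projective, geometrically connected curve $C$, and every such curve arises in
this way for all large $B$. By B\'ezout's inequality, the degree of $C$ is at
most $B^B$. Hence its genus $g$ is at most $g_0:=B^{2B}$.

Being a curve of size $B$ is an expressible condition on the coefficients.
Indeed, the degrees of the irreducible components of the zero set have sum at
most $B^B$. So the zero set is reducible if and only if there are two forms of
degree $\leq B^B$ whose product vanishes on it, while neither factor does. The
quantifiers over $\ol{k}$ are then removed by effective quantifier elimination
for algebraically closed fields.

\begin{prop}\label{curves}
For given $B,m,r$, the condition `$C$ is a curve of size $B$ over $k=\F_p$ and
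$|C(k)|\equiv r \pmod m$' is expressible.
\end{prop}

\begin{proof}
For the finitely many primes dividing $m$, we list all curves of size $B$ and
count their points. So assume that $p\nmid m$. Let $J$ be the Jacobian of $C$.
Then $J[m](\ol{k})$ is a free $\Z/m\Z$-module of rank $2g$, and Weil's formula
gives
\begin{equation}\label{weil}
|C(k)|\equiv 1+p-\tr(\sigma\mid J[m](\ol{k}))\pmod m.
\end{equation}
We express the terms on the right.

First we express linear equivalence. Let $D,D'$ be effective divisors on
$C_{\ol{k}}$ of a given degree $e$, written as $e$-tuples of points, and put
$\nu:=e+g_0+B^B$. Hypersurfaces of degree $\nu$ cut out a complete linear
system on $C$, because $\nu\geq\deg C$ \cite{glp}. By the Riemann--Roch
theorem, some member of this system contains $D'$. Therefore $D\sim D'$ if and
only if there are forms $G,H$ of degree $\nu$, neither vanishing identically on
$C$, such that $\dv G-\dv H=D-D'$. The multiplicities in $\dv G$ and $\dv H$
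are at most $\nu B^B$. Since $C$ is smooth, a form vanishes to order $\geq j$
at a point $P$ if and only if it vanishes on every $\ol{k}[t]/(t^j)$-point of
$C$ centered at $P$. So $D\sim D'$ is a first-order condition over $\ol{k}$,
and we can compute an equivalent quantifier-free one.

Next we bound the fields of definition. Put
$$ M_0:=(B^B)!\,(m^{2g_0})!,\qquad M:=g_0!\,M_0,\qquad F:=\F_{p^M}. $$
Over $\F_{p^{M_0}}$, the curve has a rational point $P_0$ in a hyperplane
section, and all points of $J[m]$ are rational. By the Riemann--Roch theorem,
each of them is the class of $D-g_0P_0$ for an effective divisor $D$ of degree
$g_0$ which is rational over $\F_{p^{M_0}}$. The points of $D$ lie in $C(F)$.
Hence $J[m](\ol{k})$ is the set of those classes $[D-D']$, with
$D,D'\in C(F)^{g_0}$, which are killed by $m$. The field $F$ also contains a
primitive $m$-th root of unity $\zeta$.

Any member of $\Fr_M$ interprets the field $F$, together with $\sigma$, in $k$.
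The residue of $p$ modulo $m$ is determined by $\sigma(\zeta)=\zeta^p$.
Finally, the trace in \eqref{weil} is equal to $s$ if and only if, for some
$h\leq 2g_0$ and some $h\times h$ matrix $(a_{ij})$ over $\Z/m\Z$ of trace $s$,
there are classes $u_1,\dots,u_h$ of the above form such that
\begin{itemize}
\item
the classes $\sum_i n_iu_i$ $(0\leq n_i<m)$ are distinct and form the set
$J[m](\ol{k})$;
\item
$\sigma(u_i)=\sum_j a_{ij}u_j$ for every $i$.
\end{itemize}
There are finitely many choices of $h$ and $(a_{ij})$. The conditions involve
only quantifiers over $F$ and linear equivalences between divisors of
explicitly bounded degree. So they are expressible.
\end{proof}

\begin{thm}\label{residue}
The sort $k$ is counted.
\end{thm}

\begin{proof}
Let $X\subseteq k$. A certificate of size $B$ for $X$ consists of curves
$C_1,\dots,C_h$ of size $B$ with $0\leq h\leq B$, pairs of forms $G_i,H_i$ of
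equal degree $\leq B$, and integers $a_0\geq 1,a_1,\dots,a_h$ of absolute value
$\leq B$, subject to two conditions. To state them, put
$$ C_i^{\circ}:=\{P\in C_i(k)\mid H_i(P)\neq 0\},\qquad
f_i:=G_i/H_i\colon C_i^{\circ}\to k. $$
\begin{enumerate}
\item
The sets $C_i(k)\setminus C_i^{\circ}$ and all fibers of the maps $f_i$ have at
most $B$ elements.
\item
The function
$\delta(\xi):=a_0\mathbf{1}_X(\xi)-\sum_{i=1}^h a_i|f_i^{-1}(\xi)|$
is non-zero for at most $B$ elements $\xi\in k$.
\end{enumerate}
For $X=X_b$, the existence of a certificate of size $B$ is a first-order
condition on $b$.

We show that every definable $X\subseteq k$ in an ultraproduct of the $\Q_p$
has a certificate. If $k$ is finite, take $h=0$ and $a_0=1$. Otherwise $k$ is
pseudo-finite of characteristic zero. By Theorems \ref{valthm}(2) and
\ref{axthm}(3), $X$ is a Boolean combination of sets
$\{\xi\mid\exists t\;F_j(\xi,t)=0\}$ $(1\leq j\leq s)$, and we may assume that
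the $F_j$ are non-zero. For $\xi$ outside a finite set, each $F_j(\xi,t)$ is a
non-zero polynomial. Let $n_j(\xi)$ be the number of its roots in $k$. These
numbers are bounded and they determine whether $\xi\in X$. By interpolation,
$$ \mathbf{1}_X(\xi)=Q(n_1(\xi),\dots,n_s(\xi)) $$
outside a finite set, for a polynomial $Q$ with rational coefficients.

Each monomial in the $n_j(\xi)$ is the number of $k$-points above $\xi$ of a
scheme which is quasi-finite over a dense open subset of the affine line,
namely a fiber product of schemes $F_j=0$. Give this scheme its reduced
structure. Its components of dimension zero, and its components of dimension
one which are not geometrically irreducible, have only finitely many
$k$-points. Each remaining component is birational to a smooth, projective,
geometrically connected curve, on which $\xi$ is a non-constant rational
function. Clearing the denominators of $Q$, we obtain a certificate.

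By Corollary \ref{search}, we can compute $B_0$ such that, for all $p$ and $b$,
the set $X_b\subseteq\F_p$ has a certificate of size $\leq B_0$. For any
certificate, summation of $\delta$ over $k=\F_p$ gives
$$ a_0|X_b|=\sum_{i=1}^h a_i|C_i(k)|+e,\qquad
e:=\sum_{\xi\in k}\delta(\xi)-\sum_{i=1}^h a_i|C_i(k)\setminus C_i^{\circ}|. $$
By (1) and (2), the integer $e$ is bounded explicitly in terms of $B_0$, and
the condition that it takes a given value is expressible. Now
$|X_b|\equiv r\pmod m$ holds if and only if there is a certificate of size
$\leq B_0$ with
$$ \sum_{i=1}^h a_i|C_i(k)|+e\equiv a_0r\pmod{a_0m}. $$
This is expressible by Proposition \ref{curves}, applied with the modulus
$a_0m$.
\end{proof}

\section{Counting in $p$-adic fields}

The goal of this section is to count the classes of an arbitrary definable
equivalence relation over $\Q_p$. We show in turn that $K$, $\Gamma$, $K/\cO$,
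$S_n$ and $T_n$ are counted. We keep the notation $X_b$ of Definition
\ref{counted}.

Let $\varphi(x,y)$ be a formula with $x$ of sort $K$. For fixed $d$ and $l$,
the existence of $c_1,\dots,c_d$ satisfying \eqref{prep} for $X_b$ is a
first-order condition on $b$. So Theorem \ref{valthm}(3) and Corollary
\ref{search} give the following.

\begin{lem}\label{effprep}
One can compute $B$ such that, for all $p$ and $b$, the set
$X_b\subseteq\Q_p$ satisfies \eqref{prep} for some $d,l\leq B$ and some
$c_1,\dots,c_d\in\Q_p$.
\end{lem}

\begin{lem}\label{KGamma}
The sorts $K$ and $\Gamma$ are counted.
\end{lem}

\begin{proof}
A finite set $X_b\subseteq\Q_p$ contains no ball. So it is contained in the set
$\{c_1,\dots,c_d\}$ of Lemma \ref{effprep}, and $|X_b|\leq B$. Hence its exact
size is expressible.

We say that a set $X\subseteq\Gamma$ has a certificate of size $B$ if it is
unbounded, or if it is a disjoint union of at most $B$ sets
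$$ \{\alpha_i+e_ij\mid j\in\Gamma,\ 0\leq j<\beta_i\}, $$
where $\alpha_i,\beta_i\in\Gamma$, $\beta_i\geq 0$ and $e_i\in\{1,\dots,B\}$.
In an ultraproduct, every definable subset of $\Gamma$ has a certificate, by
Theorem \ref{valthm}(2) and quantifier elimination for $\Z$-groups. So
Corollary \ref{search} bounds the size. If $X_b\subseteq\Z$ is finite, then
$|X_b|=\sum_i\beta_i$ for each of its certificates. The residue of this element
of $\Gamma$ modulo $m$ is expressible.
\end{proof}

\begin{prop}\label{balls}
The sort $K/\cO$ is counted.
\end{prop}

\begin{proof}
We regard a finite definable subset of $\Q_p/\cO$ as a subset
$X=X_b\subseteq\Q_p$ which is a finite union of cosets of $\cO$. Take
$B,d,l,c_1,\dots,c_d$ as in Lemma \ref{effprep}. It suffices to express
$|X/\cO|$ modulo $m$ in terms of these data and $b$. We can then quantify over
the $c_i$, subject to \eqref{prep}, and take the disjunction over $d,l\leq B$.

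Put $n:=v(l)+1$, and note that $p^{n-1}\leq l$. We partition $\Q_p$ into the
set
$$ A:=\{x\mid\rho(x)>-n\}=\bigcup_{i=1}^d(c_i+\cO_{1-n}) $$
and the sets
$$ A_{i,\gamma}:=\{x\mid \rho(x)=\gamma
\text{ and $i$ is the least index with } v(x-c_i)=\gamma\}, $$
where $1\leq i\leq d$ and $\gamma\leq -n$. The set $A$ is a union of at most
$dl$ cosets of $\cO$. So the exact value of $|(X\cap A)/\cO|$ is expressible.

If $\rho(x)=\gamma$ and $v(x-x')>\gamma$, then $v(x'-c_j)=v(x-c_j)$ for all
$j$. Hence $A_{i,\gamma}$ is a union of cosets of $\cO_{\gamma+n}$ inside
$c_i+\cO_{\gamma}$. By \eqref{prep}, each of these cosets is contained in $X$
or disjoint from it. Let $\nu_{i,\gamma}$ be the number of those contained in
$X$. Since $\gamma+n\leq 0$, we obtain
\begin{equation}\label{ballsum}
|X/\cO|=|(X\cap A)/\cO|+\sum_{\gamma\leq -n}w(\gamma),\qquad
w(\gamma):=p^{-\gamma-n}\sum_{i=1}^d\nu_{i,\gamma}.
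\end{equation}
The $w(\gamma)$ are non-negative integers, so only finitely many are non-zero.

We claim that the residue of $w(\gamma)$ modulo $m$ is expressible, with
$\gamma$ as a variable. If $p\mid l$, then $\nu_{i,\gamma}\leq p^n\leq l^2$,
and its exact value is expressible. If $p\nmid l$, then $n=1$. In this case,
for any $u$ with $v(u)=\gamma$, the number $\nu_{i,\gamma}$ is the size of the
image of $u^{-1}((X\cap A_{i,\gamma})-c_i)$ in $k$, and Theorem \ref{residue}
applies. The same theorem expresses $p=|k|$ modulo $m$. Once this residue is
known, the residue of $p^j$ is determined by $j$ if $0\leq j<m$, and by the
class of $j$ modulo $|(\Z/m\Z)^{\times}|$ if $j\geq m$. This holds whether or
not $p$ divides $m$, and the claim follows.

For $s\in\Z/m\Z$, $s\neq 0$, the set
$W_s:=\{\gamma\leq -n\mid w(\gamma)\equiv s\}$ is therefore finite and defined
by a computable formula. The sum in \eqref{ballsum} is congruent to
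$\sum_{s\neq 0}s\,|W_s|$, so we conclude by Lemma \ref{KGamma}.
\end{proof}

\begin{lem}\label{fubini}
Let $f\colon S\to S'$ be a map of sorts defined without parameters, and let
$S''$ be a further sort. Assume that we are given a formula $\eta(x,x'',z)$
such that, for all $p$ and all $s'\in S'(\Q_p)$, some instance of $\eta$
defines an injection $f^{-1}(s')\to S''(\Q_p)$. If $S'$ and $S''$ are counted,
then so is $S$. In particular, a finite product of counted sorts is counted.
\end{lem}

\begin{proof}
Let $X_b\subseteq S(\Q_p)$ be finite. The residue of $|X_b\cap f^{-1}(s')|$
modulo $m$ is expressible in terms of $b$ and $s'$: we quantify over those $z$
for which $\eta$ defines an injection on the fiber, and count the image in
$S''$. For $s\neq 0$ in $\Z/m\Z$, let $W_s$ be the set of all $s'$ for which
this residue is $s$. Then $W_s$ is a finite subset of $S'(\Q_p)$, and
$|X_b|\equiv\sum_{s\neq 0}s\,|W_s|$.
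\end{proof}

\begin{prop}\label{lattices}
The sorts $S_n$ and $T_n$ are counted, by algorithms which are uniform in $n$.
\end{prop}

\begin{proof}
We have $S_1\cong\Gamma$. For $n\geq 2$, consider the map
$S_n\to S_{n-1}\times\Gamma$ which sends $\Lambda$ to $(\Lambda',\gamma)$,
where $\Lambda':=\Lambda\cap(K^{n-1}\times 0)$ and $\cO_{\gamma}$ is the image
of $\Lambda$ under the last coordinate. Choose $u$ with $v(u)=\gamma$. The
lattices in the fiber over $(\Lambda',\gamma)$ are those of the form
$\Lambda'+\cO\cdot(w,u)$, and they correspond bijectively to the classes
$w\in K^{n-1}/\Lambda'$. A basis of $\Lambda'$ identifies this quotient with
$(K/\cO)^{n-1}$. So we can apply Lemma \ref{fubini}, with $u$ and the basis as
the parameter $z$. By Lemma \ref{KGamma}, Proposition \ref{balls} and
induction, $S_n$ is counted.

A basis of $\Lambda$ identifies the fiber of $T_n\to S_n$ over $\Lambda$ with
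$k^n$. So $T_n$ is counted by Theorem \ref{residue} and Lemma \ref{fubini}.
All the formulas used here can be computed from $n$.
\end{proof}

\begin{thm}\label{localthm}
Given $m$, $r$ and an $\cL^+$-formula $E(x,x',y)$, one can compute an
$\cL^+$-formula $\psi(y)$ with the following property. Let $p$ and $b$ be such
that $E(x,x',b)$ defines over $\Q_p$ a partial equivalence relation with
finitely many classes. Then $\Q_p\models\psi(b)$ if and only if the number of
classes is congruent to $r$ modulo $m$.
\end{thm}

\begin{proof}
Enumerate all $\cL$-formulas $\eta_j(x,w,z)$ $(j\geq 1)$ in which $w$ belongs
to a finite product of sorts $K,S_n,T_n$. Let $\theta_j(y)$ say the following:
if $E(x,x',y)$ is a partial equivalence relation, then for some $z$ the formula
$\eta_j(x,w,z)$ defines a map on its domain whose non-empty fibers are the
classes. By Theorem \ref{valthm}(4) and Corollary \ref{search}, we can compute
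$B_0$ such that every $b$ in every $\Q_p$ satisfies $\theta_j$ for some
$j\leq B_0$.

For any such $j$ and $z$, the number of classes is the size of the finite set
$\{w\mid\exists x\;\eta_j(x,w,z)\}$. The sort of $w$ is counted, by Lemmas
\ref{KGamma} and \ref{fubini} and Proposition \ref{lattices}. We obtain $\psi$
by quantifying over the suitable $z$ and taking the disjunction over
$j\leq B_0$.
\end{proof}

\begin{cor}\label{localcor}
For every $\FO$-formula $\varphi(y)$ in the language of rings, one can compute
an $\cL^+$-formula $\varphi^*(y,\kappa)$ such that
$$ \Z/p^{\kappa}\Z\models\varphi(b \bmod p^{\kappa})
\iff \Q_p\models\varphi^*(b,\kappa) $$
for all $p$, all $\kappa\geq 1$ and all tuples $b$ in $\Z_p$.
\end{cor}

\begin{proof}
We use induction on $\varphi$. An equation $F(y)=0$ is translated as
$v(F(y))\geq\kappa$. Connectives are kept, and the ordinary quantifiers are
restricted to $\cO$. Suppose that $\varphi$ is
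$\#^{r,m}_{x,x'}\,\chi(x,x',y)$. The restriction of $\chi^*$ to tuples in
$\Z_p$ is the inverse image of the relation defined by $\chi$. So one is a
partial equivalence relation if and only if the other is, which is a
first-order condition. In that case they have the same finite number of
classes, and Theorem \ref{localthm} applies.
\end{proof}

\section{Counting in products}

Here we extend the Feferman--Vaught theorem for finite products to the logic
$\FO$. The argument works for finite structures in any finite language. The
empty product is the structure with one element in which all atomic formulas
hold.

Monoids are not assumed to be commutative. If $\sM$ is a finite monoid, so is
$\cP(\sM)$ under the elementwise product. A \emph{coloring} $\tau(y)$ with
values in $\sM$ is a family of $\FO$-formulas `$\tau(y)=\mu$' $(\mu\in\sM)$ of
which exactly one holds for each tuple in each finite structure.

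\begin{defn}
A \emph{presentation} of an $\FO$-formula $\varphi(y)$ is a triple
$(\sM,\tau,A)$, consisting of a finite monoid $\sM$, a coloring $\tau(y)$ with
values in $\sM$ and a subset $A\subseteq\sM$, with the following property. For
all $h\geq 0$, all finite structures $R_1,\dots,R_h$ and all tuples
$b=(b_1,\dots,b_h)$ in their product,
$$ R_1\times\dots\times R_h\models\varphi(b)
\iff \tau(b_1)\cdots\tau(b_h)\in A, $$
where $\tau(b_i)$ is evaluated in $R_i$.
\end{defn}

\begin{lem}\label{fvfo}
Atomic formulas have presentations. From presentations of $\varphi$ and $\psi$
one can compute presentations of $\neg\varphi$, $\varphi\wedge\psi$ and
$\exists x\,\varphi$.
\end{lem}

\begin{proof}
For an atomic formula, take the multiplicative monoid $\{0,1\}$, the truth
value as coloring, and $A=\{1\}$. For a negation, replace $A$ by its
complement. For a conjunction, take the product of the two presentations. For
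$\exists x\,\varphi(x,y)$, take the monoid $\cP(\sM)$, the coloring
$y\mapsto\{\tau(x,y)\mid x\}$, and the set of subsets of $\sM$ which meet $A$.
\end{proof}

For the counting quantifiers, we sort the classes in a product by their
projections to the first factor. The classes with a given projection will
correspond to classes in the product of the remaining factors, for a relation
taken from a finite list which is fixed in advance.

\begin{prop}\label{fvcount}
From a presentation of $\varphi(x,x',y)$ one can compute a presentation of
$\#^{r,m}_{x,x'}\,\varphi(x,x',y)$.
\end{prop}

\begin{proof}
Let $(\sM,\tau,A)$ be a presentation of $\varphi$, and let $n$ be the length of
$x$. Throughout the proof, each finite structure $R_i$ comes with a tuple
$b_i$ for the variables $y$, which we omit from the notation. For
$P=R_1\times\dots\times R_h$ and $x,x'\in P^n$, put
$$ \tau(x,x'):=\tau(x_1,x'_1)\cdots\tau(x_h,x'_h),\qquad
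\lambda(x):=\{\tau(x,x')\mid x'\in P^n\}. $$
Then $\lambda(x)=\lambda(x_1)\cdots\lambda(x_h)$ in $\cP(\sM)$.

A \emph{state} is a pair $s=(U,W)$ with $U\subseteq\sM$ and
$W\subseteq\cP(\sM)$. Let $\cS$ be the finite set of states, and fix a linear
order on it. We call $s$ \emph{valid on $P$} if the following two conditions
hold.
\begin{enumerate}
\item
The relation $E_U:=\{(x,x')\mid\tau(x,x')\in U\}$ is a partial equivalence
relation on $P^n$.
\item
On each class of $E_U$, the condition $\lambda(x)\in W$ holds either everywhere
or nowhere.
\end{enumerate}
The classes on which it holds are called \emph{selected}, and we denote their
number by $c_P(s)$. If $\varphi$ defines a partial equivalence relation on
$P^n$, then $s_0:=(A,\cP(\sM))$ is valid on $P$, and $c_P(s_0)$ is the number
of classes which we want to compute.

We attach to each finite structure $R$ a matrix $a(R)=(a_{s,s'}(R))$ of
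non-negative integers, indexed by $\cS\times\cS$. Fix $s=(U,W)$. For
$z\in R^n$ and $\Lambda\in\cP(\sM)$, put
$$ Y(z,\Lambda):=\{z'\in R^n\mid
(\tau(z,z')\Lambda)\cap U\neq\emptyset\}. $$
Let $\cY$ be the set of non-empty subsets of $R^n$ which are of the form
$Y(z,\Lambda)$. For $Y\in\cY$ and $z\in Y$, define a state
$s(Y,z)=(U_z,W_{Y,z})$ by
\begin{align*}
U_z&:=\{\mu\in\sM\mid\tau(z,z)\mu\in U\},\\
W_{Y,z}&:=\{\Lambda\in\cP(\sM)\mid
\lambda(z)\Lambda\in W \text{ and } Y(z,\Lambda)=Y\}.
\end{align*}
Let $s(Y)$ be the least of the states $s(Y,z)$ with $z\in Y$, and put
$$ a_{s,s'}(R):=|\{Y\in\cY\mid s(Y)=s'\}|. $$

\medskip\noindent
{\bf Claim 1.} Let $P=R\times P'$, and let $s$ be valid on $P$. Then every $s'$
with $a_{s,s'}(R)\neq 0$ is valid on $P'$, and
$$ c_P(s)=\sum_{s'}a_{s,s'}(R)\,c_{P'}(s'), $$
where the sum is over these $s'$.

\medskip
Let $(z,w)\in R^n\times(P')^n$ lie in the domain of $E_U$. The projection of
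its class to $R^n$ consists of those $z'$ such that
$\tau(z,z')\tau(w,w')\in U$ for some $w'$. So this projection is
$Y(z,\lambda(w))$, and it belongs to $\cY$.

Now fix any $Y\in\cY$ and any $z\in Y$. The restriction of $E_U$ to the slice
$\{z\}\times(P')^n$ is the relation $E_{U_z}$. Hence $E_{U_z}$ is a partial
equivalence relation, and its classes correspond bijectively to the classes of
$E_U$ which meet the slice. Let $w$ be in the domain of $E_{U_z}$. By the
previous paragraph and the equality $\lambda(z,w)=\lambda(z)\lambda(w)$, we
have $\lambda(w)\in W_{Y,z}$ if and only if the $E_U$-class of $(z,w)$ is
selected and has projection $Y$. This condition depends only on the
$E_{U_z}$-class of $w$. So $s(Y,z)$ is valid on $P'$.

Every class with projection $Y$ meets the slice, because $z\in Y$. Therefore
$c_{P'}(s(Y,z))$ is the number of all selected classes of $E_U$ with projection
$Y$. We choose $z$ with $s(Y,z)=s(Y)$ and sum over $Y\in\cY$. This proves
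Claim 1.

\medskip\noindent
{\bf Claim 2.} The matrix $a(R)$ modulo $m$, as a function of the tuple $y$ in
$R$, is a coloring which can be computed from $(\sM,\tau)$.

\medskip
For fixed $s,s'$ and $\Lambda$, the conditions `$z'\in Y(z,\Lambda)$' and
`$Y(z,\Lambda)\neq\emptyset$ and $s(Y(z,\Lambda))=s'$' are obtained from the
formulas `$\tau=\mu$' by connectives and ordinary quantifiers. Fix a linear
order on $\cP(\sM)$. Let $Z_{\Lambda}$ be the set of all $z\in R^n$ such that
$Y(z,\Lambda)$ is non-empty, satisfies $s(Y(z,\Lambda))=s'$, and is different
from $Y(z',\Lambda')$ for all $z'\in R^n$ and all $\Lambda'<\Lambda$. On
$Z_{\Lambda}$, consider the equivalence relation $Y(z,\Lambda)=Y(z',\Lambda)$.
It is defined by an $\FO$-formula, and $a_{s,s'}(R)$ is the sum over $\Lambda$
of its numbers of classes. The counting quantifiers express each of these
numbers modulo $m$. This proves Claim 2.

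\medskip
For the empty product $P$, the set $P^n$ is a single point, with $\tau=1$ and
$\lambda=\{1\}$. All states are valid on it. Let $e$ be the column vector
$(c_P(s))_{s\in\cS}$ for this $P$. Its entry at $(U,W)$ is $1$ if $1\in U$ and
$\{1\}\in W$, and $0$ otherwise. By Claim 1 and induction on $h$, if $s$ is
valid on $P=R_1\times\dots\times R_h$, then
$$ c_P(s)=\bigl(a(R_1)\cdots a(R_h)\,e\bigr)_s. $$

Consider the multiplicative monoid of $\cS\times\cS$ matrices over $\Z/m\Z$,
the coloring of Claim 2, and the set of matrices $a$ with $(ae)_{s_0}=r$.
Whenever $\varphi$ defines a partial equivalence relation on $P^n$, this triple
decides whether the number of classes is congruent to $r$. By Lemma \ref{fvfo},
the condition that $\varphi$ defines a partial equivalence relation has a
presentation as well. The product of the two triples is the required
presentation.
\end{proof}

By induction on formulas, Lemma \ref{fvfo} and Proposition \ref{fvcount} give
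the following theorem.

\begin{thm}\label{fvthm}
For every $\FO$-formula one can compute a presentation.
\end{thm}

\section{Decidability and density}

We can now answer Problem \ref{problem}. After that we give two consequences,
and show that exact counting is not allowed.

\begin{thm}\label{mainthm}
There is an algorithm which decides, for a given $\FO$-sentence $\varphi$ in
the language of rings, whether $\Z/N\Z\models\varphi$ for every $N\geq 1$.
\end{thm}

\begin{proof}
Compute a presentation $(\sM,\tau,A)$ of $\varphi$ by Theorem \ref{fvthm}.
Since $\varphi$ is a sentence, $\tau$ assigns a color $\tau(p^{\kappa})\in\sM$
to each ring $\Z/p^{\kappa}\Z$. Let $V\subseteq\sM$ be the set of products
\begin{equation}\label{word}
\tau(p_1^{\kappa_1})\cdots\tau(p_h^{\kappa_h}),
\end{equation}
where $h\geq 0$, the primes $p_i$ are distinct and $\kappa_i\geq 1$. By the
Chinese remainder theorem, $\varphi$ holds in every $\Z/N\Z$ if and only if
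$V\subseteq A$. So it suffices to compute $V$.

If $h\geq|\sM|$, two of the $h+1$ initial partial products in \eqref{word} are
equal, and we can delete the factors between them. Hence we may restrict
ourselves to $h<|\sM|$. For $\mu\in\sM$, put
$$ P_{\mu}:=\{p\mid\tau(p^{\kappa})=\mu\text{ for some }\kappa\geq 1\}. $$
It remains to decide, for each of the finitely many sequences
$\mu_1,\dots,\mu_h$ with $h<|\sM|$, whether there are distinct primes
$p_i\in P_{\mu_i}$.

By Corollary \ref{localcor}, we can compute an $\cL^+$-sentence which holds in
$\Q_p$ exactly when $p\in P_{\mu}$. By Proposition \ref{decplus}(2), we can
decide whether $P_{\mu}$ is finite, and list it if it is. The required primes
exist if and only if they exist for those indices $i$ for which $P_{\mu_i}$ is
finite, since the others can be chosen afterwards. This is a finite check.
\end{proof}

\begin{cor}\label{interp}
The $\FO$-theory of each of the following classes is decidable$:$
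\begin{enumerate}
\item
the finite rings, not necessarily commutative, whose additive group is
generated by at most $d$ elements, for a given $d$$;$
\item
the rings $\cO_F/I$, where $F$ is a given number field and $I$ runs through the
non-zero ideals of its ring of integers $\cO_F$.
\end{enumerate}
\end{cor}

\begin{proof}
Put $R:=\Z/N\Z$. The rings in (1) are exactly the quotients $R^d/L$, for
varying $N$, in which $L$ is a submodule with $d$ generators and the
multiplication is induced by a bilinear map $R^d\times R^d\to R^d$. The
generators, the structure constants and the unit form a tuple $z$ in $R$ of
fixed length. The condition that $z$ defines a ring is first-order. The rings
in (2) have the same description, with $d=[F:\Q]$ and with the structure
constants of a fixed integral basis.

A partial equivalence relation on $(R^d/L)^n$ has as many classes as its
inverse image in $R^{dn}$. So every $\FO$-sentence about $R^d/L$ translates
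into an $\FO$-formula about $z$ in $R$. We quantify over $z$ and apply Theorem
\ref{mainthm}.
\end{proof}

For the density statement we use two theorems on multiplicative functions $f$
with $|f|\leq 1$ (see \cite[Chapter III.4]{tenenbaum}). By Delange's theorem,
$f$ has a mean value if $\sum_p(1-f(p))/p$ converges. By Hal\'asz's theorem,
$f$ has mean value zero if $\sum_p(1-\mathrm{Re}(f(p)p^{-it}))/p$ diverges for
every real $t$.

They imply that $f$ has a mean value whenever it takes only finitely many
values on the primes. Indeed, the first theorem applies if
$\sum_{f(p)\neq 1}1/p<\infty$. Otherwise the series in the second theorem
diverges for $t=0$. It also diverges for $t\neq 0$. For then, by the prime
number theorem, $p^{it}$ stays at a positive distance from the finite set of
values $f(p)$ on a set of primes whose reciprocals have divergent sum.

\begin{cor}\label{density}
For every $\FO$-sentence $\varphi$ in the language of rings, the set
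$\{N\geq 1\mid\Z/N\Z\models\varphi\}$ has a natural density.
\end{cor}

\begin{proof}
Let $(\sM,\tau,A)$ be a presentation of $\varphi$. Let $n_{\mu}(N)$ be the
number of prime powers of color $\mu$ which divide $N$ exactly. We order $\sM$
and arrange the factors of $\Z/N\Z$ by color. Then $\varphi$ holds in $\Z/N\Z$
if and only if the ordered product $\prod_{\mu}\mu^{n_{\mu}(N)}$ lies in $A$.

Choose $e\geq 1$ with $\mu^{2e}=\mu^e$ for all $\mu\in\sM$. Compactify
$\N=\{0,1,2,\dots\}$ to a space $\ol{\N}$ by adding one limit point for each
residue class modulo $e$. The maps $n\mapsto\mu^n$ extend continuously to
$\ol{\N}$. So the indicator function of our set is $\Phi((n_{\mu}(N))_{\mu})$
for a continuous function $\Phi$ on $\ol{\N}^{\sM}$.

The functions $n\mapsto z^n$, where $z$ is a complex number with $|z|<1$ or
$z^e=1$, also extend continuously to $\ol{\N}$. They separate its points, and
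they are closed under products and complex conjugation. By the
Stone--Weierstrass theorem, our indicator function is a uniform limit of linear
combinations of functions
$$ N\longmapsto\prod_{\mu\in\sM}z_{\mu}^{n_{\mu}(N)}. $$
These are multiplicative, have absolute value at most $1$, and take finitely
many values on the primes. So they have mean values, and the same is true of
the uniform limit.
\end{proof}

Finally, consider the equicardinality quantifier, which says that two definable
sets of tuples have the same number of elements.

\begin{prop}\label{haertig}
In first-order logic with the equicardinality quantifier, the theory of the
rings $\Z/p^{\kappa}\Z$ $(\kappa\geq 1)$ is undecidable for each fixed $p$. So
is the theory of the rings $\Z/N\Z$ $(N\geq 1)$.
\end{prop}

\begin{proof}
Let $R=\Z/p^{\kappa}\Z$. We let a non-zero element $s\in R$ represent the
integer $a=v(s)+1\in\{1,\dots,\kappa\}$. If $s,s',s''$ represent $a,a',a''$,
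then $a=a'$ holds if and only if $sR=s'R$, and $a+a'=a''$ holds if and only if
$pss'R=s''R$. Put
$$ U_s:=\{(x,y,z)\in R^3\mid xyR=sR,\ zs=0\}. $$
For $0\leq i<\kappa$, there are $(1-p^{-1})p^{\kappa-i}$ elements of valuation
$i$ in $R$. There are $a$ possibilities for $(v(x),v(y))$ and $p^{a-1}$
possibilities for $z$. Hence
$$ |U_s|=a\,(1-p^{-1})^2p^{2\kappa}. $$
It follows that $aa'=a''$ holds if and only if
$|U_s\times U_{s'}|=|U_{s''}\times U_1|$.

Given a polynomial equation over $\Z$, we can therefore compute a sentence
which holds in some $\Z/p^{\kappa}\Z$ if and only if the equation has a
solution in positive integers. The first assertion follows from the negative
solution of Hilbert's tenth problem. The second follows from the first, because
the rings $\Z/p^{\kappa}\Z$ are exactly those rings $\Z/N\Z$ which are local
and in which $p$ is not a unit.
\end{proof}

\end{document}
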